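\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,lmodern,dsfont,enumerate,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\allones}{\mathds{1}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Nonsynchronising ranks via invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive permutation group; nonsynchronising rank; design-orthogonality}
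\subjclass[2020]{20B15, 20M20, 05E30}

\begin{document}

\begin{abstract}
We show that a primitive permutation group of degree $n$ can have linearly many nonsynchronising ranks, and that it can even fail to synchronise a map of every rank between $11$ and a fixed positive multiple of $n$. The best previous examples had about $\sqrt n$ such ranks. We also construct, for every $\varepsilon>0$, basic primitive groups with more than $n^{1-\varepsilon}$ nonsynchronising ranks. This answers in the negative the questions of whether there is a sublinear bound for primitive groups and a logarithmic bound for basic groups. The constructions use a description, by invariant subspaces, of the maps that a group does not synchronise.
\end{abstract}

\maketitle

\section{Introduction}

A permutation group $G$ on a set $\Omega$ of size $n$ \emph{synchronises} a map $f\colon\Omega\to\Omega$ if the semigroup $\langle G,f\rangle$ contains a constant map, and $G$ is \emph{synchronising} if it synchronises every map that is not a permutation. When a group is not synchronising, one would like to know by how much it fails. The \emph{rank} of a map is the size of its image, and an integer $r<n$ is a \emph{nonsynchronising rank} of $G$ if some map of rank $r$ is not synchronised by $G$. We write $\NS(G)$ for the set of these integers. For instance, let $G$ be the automorphism group of the $3\times3$ grid, and let $f$ move each cell along its row to the main diagonal. The diagonal meets every row and every column once, so the preimage of a row or column under any element of $\langle G,f\rangle$ is again a row or column. No such element is constant, and therefore $3\in\NS(G)$. We refer to \cite{ACS,CameronSurvey} for surveys of the subject.

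A transitive imprimitive group has at least $(\frac34-o(1))n$ nonsynchronising ranks (see \cite{ACS}), and primitive groups were expected to have far fewer. A primitive group synchronises every non-permutation of rank $2$ (Neumann \cite{Neumann}), of rank $n-1$ (Rystsov \cite{Rystsov}), of rank $n-2$ (Ara\'ujo and Cameron \cite{AC}), and of rank $n-3$ or $n-4$ (Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{ABCRS}). It was at one time conjectured that $|\NS(G)|=O(\log n)$ for primitive $G$. This was refuted in \cite{ABCRS}, where pairs of Latin squares are used to produce primitive groups with about $\sqrt n$ nonsynchronising ranks. To our knowledge, no faster growth has been found since. Those groups are not \emph{basic}: they preserve an identification of $\Omega$ with a proper Cartesian power. Two questions therefore remained (see \cite{ABCRS,ACS}). Is $|\NS(G)|=o(n)$ for primitive groups? Is $|\NS(G)|=O(\log n)$ for basic primitive groups?

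The answer to both questions is no. In Theorem \ref{thm:primitive} we show that the primitive group $S_3\wr C_d$, of degree $n=3^d$, has more than $n/125$ nonsynchronising ranks for every even $d\ge12$. Moreover, for infinitely many $d$, \emph{every} integer from $11$ to $3^{-32}n$ is a nonsynchronising rank. Thus the trivial bound $|\NS(G)|<n$ has the correct order of magnitude, even for soluble primitive groups. In Theorem \ref{thm:basic} we construct basic groups with more than $n^{1-\varepsilon}$ nonsynchronising ranks, so no smaller exponent is possible for basic groups either.

The usual way to show that a map is not synchronised is to find a $G$-invariant graph of which it is an endomorphism (see \cite{CK,ACS}). Building on Delsarte \cite{Delsarte} and Roos \cite{Roos}, Bamberg and Lansdown \cite{BL} instead describe the witnesses in the synchronisation hierarchy as \emph{design-orthogonal} vectors of the permutation module, which has the advantage of allowing multisets. Our criterion for a single map includes a similar condition, taking as the multiset the vector of its fibre sizes. This is a linear condition on that vector. So one part of a witness can be exchanged for another with the same inner products, while the rest is left alone. Each exchange changes the rank, and our constructions allow very many exchanges to be made independently.

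\section{Design-orthogonality and unsynchronised maps}

All sets are finite. We regard the vectors of $\R\Omega$ as functions on $\Omega$, with the usual inner product. We write $\allones$ for the all-ones vector, $\chi_F$ for the characteristic vector of $F\subseteq\Omega$, and $\overline u=(u\cdot\allones)/|\Omega|$ for the mean of $u$. Maps are written on the left, and the \emph{fibres} of $f$ are the nonempty sets $f^{-1}(y)$. All wreath products $H\wr K$ whose domain is a Cartesian power are taken in product action.

\begin{defn}\label{def:compatible}
A \emph{test space} on $\Omega$ is a subspace $U$ of $\R\Omega$ containing $\allones$. It is \emph{nontrivial} if $U\ne\langle\allones\rangle$. A map $f\colon\Omega\to\Omega$ is \emph{compatible} with $U$ if, for all $u\in U$,
\begin{enumerate}[(i)]
\item $u\circ f\in U$;
\item $\overline{u\circ f}=\overline u$.
\end{enumerate}
The compatible maps form a monoid $\M(U)$. A \emph{colouring} for $U$ is a map $e\in\M(U)$ such that $\chi_F\in U$ for every fibre $F$ of $e$.
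\end{defn}

To interpret (ii), let $w_f$ be the vector with entries $w_f(y)=|f^{-1}(y)|$. Then (ii) reads $u\cdot w_f=u\cdot\allones$. If $U$ is invariant under a transitive group $G$, this says that $u^g\cdot w_f$ is constant over $g\in G$, for each $u\in U$. When the coherent configuration of $G$ is commutative, as it is in all of our examples, this constancy is equivalent to $u$ and $w_f$ being design-orthogonal: each nonprincipal minimal idempotent annihilates at least one of them \cite[Section 4]{BL}.

\begin{lemma}\label{lem:family}
Let $0<s<|\Omega|$, and let $\mathcal F$ be a nonempty family of $s$-subsets of $\Omega$. Suppose that $f^{-1}(F)\in\mathcal F$ for all $F\in\mathcal F$. Then $f$ is compatible with the nontrivial test space spanned by $\allones$ and the $\chi_F$ with $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Both conditions of Definition \ref{def:compatible} are linear in $u$. They hold for the spanning vectors, since $\allones\circ f=\allones$ and $\chi_F\circ f=\chi_{f^{-1}(F)}$.
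\end{proof}

The following criterion repackages familiar arguments. Invariant subspaces were used to study synchronising groups by Arnold and Steinberg \cite{AS}, and the averaging over largest fibres goes back to Friedman \cite{Friedman} and Kari \cite{Kari}.

\begin{proposition}\label{prop:criterion}
Let $G$ be a transitive permutation group on $\Omega$, and let $f\colon\Omega\to\Omega$. Then $G$ does not synchronise $f$ if and only if $f\in\M(U)$ for some nontrivial $G$-invariant test space $U$.
\end{proposition}

\begin{proof}
Suppose that $f\in\M(U)$ for such a space $U$. Then $\langle G,f\rangle\subseteq\M(U)$. If $\langle G,f\rangle$ contained one constant map then, by transitivity, it would contain them all. Condition (ii) would give $u(y)=\overline u$ for all $y\in\Omega$ and $u\in U$, contrary to $U$ being nontrivial.

Conversely, suppose that $\langle G,f\rangle$ contains no constant map. Let $s<|\Omega|$ be the largest size of a fibre of an element of $\langle G,f\rangle$, and let $\mathcal F$ be the $G$-invariant family of all such fibres of size $s$. For $F\in\mathcal F$ and $g\in G$, the set $f^{-1}(g(F))$ is empty or is a fibre of an element of $\langle G,f\rangle$, so its size is at most $s$. By transitivity, its average size over $g\in G$ is $s$. Hence its size is always $s$. In particular $f^{-1}(F)\in\mathcal F$, and Lemma \ref{lem:family} applies.
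\end{proof}

\section{Examples of compatible maps}

\begin{example}\label{ex:grid}
Let $\Delta=\F_3^2$. The permutation module of $S_3\wr S_2$ on $\Delta$ decomposes as $V_0\oplus V_1\oplus V_2$, with dimensions $1,4,4$, where $U=V_0\oplus V_1$ is spanned by the characteristic vectors of the rows and columns. Put $e(x_1,x_2)=(x_1,x_1)$, and let $C$ be the image of $e$. By Lemma \ref{lem:family} we have $e\in\M(U)$, and indeed $w_e=3\chi_C$ lies in $V_0\oplus V_2$. The fibres of $e$ are the rows, so $e$ is a colouring for $U$ of rank $3$.

Now consider $\Delta^2$, and let $\mathcal F$ consist of the sets $F\times F'$, where each of $F,F'$ is a row or a column. For $Y\subseteq C$, define
\[
f_Y(x,y)=\begin{cases}(e(x),y)&\text{if }e(x)\in Y,\\ (e(x),e(y))&\text{otherwise.}\end{cases}
\]
Let $c$ be the unique point of $F\cap C$. The preimage of $F\times F'$ under $f_Y$ is either $e^{-1}(c)\times F'$ or $e^{-1}(c)\times e^{-1}(F')$, and both belong to $\mathcal F$. So $(S_3\wr S_2)\wr S_2$ synchronises none of the following maps.
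\begin{center}
\begin{tabular}{cccc}
\toprule
$|Y|$&fibres of size $3$&fibres of size $9$&rank of $f_Y$\\
\midrule
0&0&9&9\\
1&9&6&15\\
2&18&3&21\\
3&27&0&27\\
\bottomrule
\end{tabular}
\end{center}
Above each point of $C$ we have chosen freely between the multisets $\allones$ and $3\chi_C$, which have the same inner product with every vector of $U$.
\end{example}

The next example is a variant of the Latin square construction of \cite{ABCRS}. Two Latin squares $L,L'\colon Q^2\to Q$ are \emph{$r$-orthogonal} if the pair $(L(x),L'(x))$ takes exactly $r$ values as $x$ ranges over $Q^2$. We quote the following part of the spectrum theorem of Colbourn and Zhu, completed by Zhu and Zhang. It is needed only for Theorem \ref{thm:primitive}(b).

\begin{theorem}[\cite{CZ,ZZ}]\label{thm:latin}
If $k\ge7$ and $k+2\le r\le k^2-2$, then there are two $r$-orthogonal Latin squares of order $k$.
\end{theorem}

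\begin{example}\label{ex:latin}
Let $Q$ be a set of size $k\ge7$, fix $o\in Q$, and let $\Delta=Q^4$. Let $Z$ be the space of functions $z\colon Q^2\to\R$ whose mean on every row and on every column is $\overline z$. The functions
\[
u(x_1,x_2,x_3,x_4)=z(x_1,x_2)+z'(x_3,x_4),\qquad z,z'\in Z,
\]
form a nontrivial test space $U$ that is invariant under $(\Sym(Q)\wr S_2)\wr S_2$. Given $r$-orthogonal Latin squares $L,L'$, put
\[
f(x_1,x_2,x_3,x_4)=\bigl(L(x_1,x_2),\,o,\,L'(x_1,x_2),\,o\bigr).
\]
This map has rank $r$. The function $u\circ f=z(L(x_1,x_2),o)+z'(L'(x_1,x_2),o)$ depends only on $(x_1,x_2)$, and its mean on each row and column is $\overline z+\overline{z'}=\overline u$. Hence $f\in\M(U)$. By Theorem \ref{thm:latin}, the monoid $\M(U)$ contains maps of all ranks from $k+2$ to $k^2-2$.

If $L=L'$, then $f$ has rank $k$ and its fibres are the sets on which $L(x_1,x_2)$ is constant. The characteristic function of the cells carrying a given symbol lies in $Z$. So in this case $f$ is a colouring for $U$.
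\end{example}

\section{Test spaces in the product action}\label{sec:product}

If $U$ and $U'$ are test spaces on $\Delta$ and $\Delta'$, then $U\otimes U'$ is the test space on $\Delta\times\Delta'$ spanned by the functions $(u\otimes u')(x,y)=u(x)u'(y)$. Note that $\overline{u\otimes u'}=\overline u\,\overline{u'}$. If $U$ is nontrivial and $H$-invariant, and $m\ge1$, then $U^{\otimes m}$ is a nontrivial test space on $\Delta^m$ that is invariant under $H\wr S_m$. We take $\Delta^0$ to be a single point and $U^{\otimes0}=\R$.

Throughout this section, $U$ is a test space on a set $\Delta$ of size $N$, and $e$ is a colouring for $U$ whose image $C$ has size $k$, where $1<k<N$. We first generalise the free choice made in Example \ref{ex:grid}. The resulting maps have the same shape as the usual endomorphisms of a lexicographic product of graphs. Here, however, the space that they preserve is symmetric in the coordinates once we take $U'$ to be a tensor power of $U$.

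\begin{lemma}\label{lem:branch}
Let $U'$ be a test space on $\Delta'$, and choose $f_c\in\M(U')$ for each $c\in C$. Then the map
\[
f(x,y)=\bigl(e(x),f_{e(x)}(y)\bigr)
\]
lies in $\M(U\otimes U')$ and has rank $\sum_{c\in C}\rank f_c$.
\end{lemma}

\begin{proof}
Write $\chi_c$ for the characteristic vector of $e^{-1}(c)$. For $u\in U$ and $u'\in U'$, we have
\[
(u\otimes u')\circ f=\sum_{c\in C}u(c)\,\chi_c\otimes(u'\circ f_c).
\]
This lies in $U\otimes U'$, because $\chi_c\in U$ and $u'\circ f_c\in U'$. Its mean is
\[
\sum_{c\in C}u(c)\,\overline{\chi_c}\;\overline{u'}=\overline{u\circ e}\;\overline{u'}=\overline u\,\overline{u'}.
\]
So $f$ is compatible with $U\otimes U'$, by linearity. The image of $f$ is the disjoint union of the sets $\{c\}\times f_c(\Delta')$.
\end{proof}

Iterating Lemma \ref{lem:branch} produces maps indexed by $k$-ary trees. The hypothesis of the next result is Kraft's inequality for the depths of the leaves.

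\begin{proposition}\label{prop:tree}
Let $m\ge1$, and let $f_i\in\M(U^{\otimes s_i})$ for $1\le i\le t$, where $s_i\ge0$ and $\sum_ik^{s_i}\le k^m$. Then $\M(U^{\otimes m})$ contains a map of rank
\begin{equation}\label{eq:rank}
k^m+\sum_{i=1}^t\bigl(\rank f_i-k^{s_i}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Appending copies of the identity map of $\Delta^0$ to the list does not change \eqref{eq:rank}. So we may assume that $\sum_ik^{s_i}=k^m$, and we seek a map of rank $\sum_i\rank f_i$. We use induction on $t$. If $t=1$, then $s_1=m$ and we take $f_1$. Otherwise, let $s<m$ be the least of the $s_i$. Reducing $\sum_ik^{s_i}=k^m$ modulo $k^{s+1}$ shows that the number of indices $i$ with $s_i=s$ is a multiple of $k$. By Lemma \ref{lem:branch}, we may replace $k$ of the corresponding maps by a single element of $\M(U^{\otimes(s+1)})$ whose rank is the sum of their ranks. This shortens the list and changes neither $\sum_ik^{s_i}$ nor $\sum_i\rank f_i$.
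\end{proof}

The identity map of $\Delta^s$ contributes
\[
c_s:=N^s-k^s
\]
to the sum in \eqref{eq:rank}. Each $c_s$ is a multiple of $c_1$, and these numbers can serve as place values.

\begin{lemma}\label{lem:digits}
Let $j\ge0$, and let $x$ be a multiple of $c_1$ with $0\le x<c_{j+1}$. Then $x=\sum_{s=1}^jb_sc_s$ for some integers $b_s$ with $0\le b_s<N+k$.
\end{lemma}

\begin{proof}
If $j=0$, then $x=0$. For $j\ge1$, we have $c_j\ge k^{j-1}(N-k)$, and hence
\[
c_{j+1}=Nc_j+k^j(N-k)\le(N+k)c_j.
\]
Therefore $b_j:=\lfloor x/c_j\rfloor<N+k$. The remainder $x-b_jc_j$ is a non-negative multiple of $c_1$ that is less than $c_j$, and the result follows by induction.
\end{proof}

\section{Nonsynchronising ranks of primitive groups}

Let $G_d=S_3\wr C_d$, acting on $\F_3^d$, where the cyclic group $C_d$ permutes the coordinates regularly. Since $S_3$ is primitive and not regular, and $C_d$ is transitive, the group $G_d$ is primitive \cite[Lemma 2.7A]{DM}.

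\begin{lemma}\label{lem:divisor}
If $D$ divides $d$, then, after reordering the coordinates, $G_d\le G_D\wr S_{d/D}$. Moreover, $\NS(G_D)\subseteq\NS(G_d)$.
\end{lemma}

\begin{proof}
Put $m=d/D$. The cosets of the subgroup of order $D$ form a block system for $C_d$, and the stabiliser of a block induces $C_D$ on it. So $C_d$ lies in the imprimitive wreath product $C_D\wr S_m$, which gives the first claim.

Suppose that $G_D$ does not synchronise $f$. By Proposition \ref{prop:criterion}, we have $f\in\M(U)$ for a nontrivial $G_D$-invariant test space $U$. The functions $u_1(x_1)+\dots+u_m(x_m)$, with $u_i\in U$, form a nontrivial test space on $(\F_3^D)^m$ that is invariant under $G_D\wr S_m$. The map
\[
(x_1,\dots,x_m)\mapsto(f(x_1),\dots,f(x_1))
\]
is compatible with this space and has the same rank as $f$. Now apply Proposition \ref{prop:criterion} again.
\end{proof}

\begin{theorem}\label{thm:primitive}
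Let $n=3^d$ be the degree of the primitive group $G_d$.
\begin{enumerate}[(a)]
\item If $d$ is even and $d\ge12$, then $|\NS(G_d)|>n/125$.
\item If $d=3\cdot2^a$ with $a\ge6$, then $\NS(G_d)$ contains every integer $r$ with $11\le r\le3^{-32}n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $d=2m$, and take $U$ and $e$ from Example \ref{ex:grid}, so that $N=9$, $k=3$ and $c_1=6$. By Lemma \ref{lem:divisor}, the space $U^{\otimes m}$ is $G_d$-invariant. Let $x$ be a multiple of $6$ with $0\le x<4c_{m-2}$. Dividing by $c_{m-2}$ and applying Lemma \ref{lem:digits} to the remainder, we obtain
\[
x=\sum_{s=1}^{m-2}b_sc_s,\qquad 0\le b_{m-2}\le3,\qquad 0\le b_s\le11\quad(s<m-2).
\]
Form a list containing $b_s$ copies of the identity map of $\Delta^s$, for each $s$. Since
\[
\sum_{s=1}^{m-2}b_s3^s<3\cdot3^{m-2}+\frac{11}2\cdot3^{m-2}<3^m,
\]
Proposition \ref{prop:tree} gives a map in $\M(U^{\otimes m})$ of rank $3^m+x<n$. By Proposition \ref{prop:criterion}, it is not synchronised by $G_d$. As $m\ge6$, the number of choices for $x$ is
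\[
\frac{4c_{m-2}}6=\frac{2n}{243}\bigl(1-3^{2-m}\bigr)\ge\frac{160\,n}{19683}>\frac n{125}.
\]

(b) We use interval notation for sets of integers. Two applications of Lemma \ref{lem:divisor} give $G_{4j}\le(\Sym(\F_3^j)\wr S_2)\wr S_2$. So by Example \ref{ex:latin} and Proposition \ref{prop:criterion},
\begin{equation}\label{eq:small}
[\,3^j+2,\;3^{2j}-2\,]\subseteq\NS(G_{4j})\qquad(j\ge2).
\end{equation}
We claim that also
\begin{equation}\label{eq:large}
[\,3^{2m}+2,\;3^{8m-32}\,]\subseteq\NS(G_{8m})\qquad(m\ge6).
\end{equation}

Take $U$ from Example \ref{ex:latin} with $Q=\F_3^2$, so that $k=9$ and $N=9^4$. This space is $G_8$-invariant and has a colouring of rank $9$, and $\M(U)$ contains maps of ranks $11$ and $12$. By Lemma \ref{lem:divisor}, the space $U^{\otimes m}$ is $G_{8m}$-invariant. Let $r$ lie in the interval in \eqref{eq:large}, and put $x=r-9^m$. Then
\[
2\le x\le N^{m-4}-9^m<c_{m-4}.
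\]
Write $x=x'+y$, where $x'$ is a non-negative multiple of $c_1$ and $2\le y\le c_1+1$. By Lemma \ref{lem:digits}, we have $x'=\sum_{s=1}^{m-5}b_sc_s$ with $0\le b_s<2N$. Also, $y$ is a sum of fewer than $N$ terms, each equal to $2$ or $3$.

Form a list containing $b_s$ copies of the identity map of $\Delta^s$ for each $s$, together with an element of $\M(U)$ of rank $11$ for each term $2$, and one of rank $12$ for each term $3$. For each $s\in[1,m-5]$, the list has fewer than $3N$ maps on $\Delta^s$. Since
\[
3N\sum_{s=1}^{m-5}9^s<3\cdot9^4\cdot\frac{9^{m-4}}8<9^m,
\]
Proposition \ref{prop:tree} gives a map in $\M(U^{\otimes m})$ of rank $9^m+x'+y=r$. This proves \eqref{eq:large}.

Now $192$ divides $d$. So $4j$ divides $d$ for $j\in\{2,3,4,6,8,12,16\}$, and the corresponding intervals in \eqref{eq:small} have union $[11,3^{32}-2]$. Similarly, $8m$ divides $d$ for $m=12,24,48,\dots,d/8$. For these values, consecutive intervals in \eqref{eq:large} overlap, because $4m<8m-32$. Their union is $[3^{24}+2,3^{d-32}]$. By Lemma \ref{lem:divisor}, both unions are contained in $\NS(G_d)$.
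\end{proof}

\begin{remark}
We have not tried to optimise the constants. The interval in (b) cannot be extended all the way down to $2$, because primitive groups synchronise all maps of rank $2$ \cite{Neumann}.
\end{remark}

\section{Basic groups}

Recall that a primitive group is basic if it is not contained in $\Sym(\Delta)\wr S_t$ for any identification of its domain with $\Delta^t$, where $t\ge2$. So the test spaces of Section \ref{sec:product} are no longer available. Instead, we make the independent choices of Example \ref{ex:grid} inside the image of a suitable linear map.

Let $\ell\ge5$ be a prime, let $I=\{0,1,\dots,\ell\}$, and let $p>(\ell+1)^{\ell+1}$ be a prime. Let $A=\F_p^I/\langle(1,\dots,1)\rangle$, and let $a_0,\dots,a_\ell\in A$ be the images of the standard basis vectors. Any two of the $a_i$ are linearly independent. Put
\[
V=A\otimes A,\qquad K=\Alt(I)\times\Alt(I),\qquad G_{\ell,p}=V\rtimes K,
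\]
where the two factors of $K$ act on the two tensor factors by permuting the $a_i$. Then $G_{\ell,p}$ is an affine permutation group on $V$, of degree $n=p^{\ell^2}$.

\begin{lemma}\label{lem:basic}
The group $G_{\ell,p}$ is primitive and basic.
\end{lemma}

\begin{proof}
The group $\Alt(I)$ is $2$-transitive and has order coprime to $p$, so the module $A$ is absolutely irreducible. Hence $V$ is an irreducible $K$-module, and $G_{\ell,p}$ is primitive.

Suppose that $G_{\ell,p}\le\Sym(\Delta)\wr S_t$ with $t\ge2$. Since $|\Delta|^t=p^{\ell^2}$, we have $t\in\{\ell,\ell^2\}$. By primitivity, $G_{\ell,p}$ is transitive on the $t$ coordinates. The $p$-group $V$ fixes every coordinate, as $p>t$, and so $K$ is transitive on them. Each direct factor of $K$ is normal in $K$. Its orbits on the coordinates therefore have a common length, which divides both $\ell^2$ and $(\ell+1)!$, and so is $1$ or $\ell$. The simple group $\Alt(I)$ does not embed in $S_\ell$, so this length is $1$. Thus $K$ fixes every coordinate, which is a contradiction.
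\end{proof}

Call a function $\alpha\colon I\to I$ \emph{admissible} if it takes no value more than $\ell-1$ times, and define
\[
F_\alpha=\langle a_{\alpha(j)}\otimes a_j:j\in I\rangle.
\]
The element $(\sigma,\tau)$ of $K$ maps $F_\alpha$ to $F_{\sigma\alpha\tau^{-1}}$. So the family $\mathcal F$ of all cosets of the subspaces $F_\alpha$, with $\alpha$ admissible, is invariant under $G_{\ell,p}$. We also put
\[
P=A\otimes a_0,\qquad X_i=\langle a_i\otimes a_0\rangle\le P\quad(i\in I).
\]
The next lemma provides a subspace $C$ that meets every member of $\mathcal F$ exactly once, and so is design-orthogonal to all of them. It plays the role of the diagonal of the grid.

\begin{lemma}\label{lem:complement}
For each admissible $\alpha$, we have $\dim F_\alpha=\ell+1$ and $F_\alpha\cap P=X_{\alpha(0)}$. Moreover, there is a subspace $C$ of $V$ such that $V=C\oplus F_\alpha$ for every admissible $\alpha$, and $C+P=C\oplus X_i$ for every $i\in I$.
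\end{lemma}

\begin{proof}
Up to scalars, the only linear relation among the $a_j$ is $\sum_ja_j=0$. So for $v_0,\dots,v_\ell\in A$, we have $\sum_jv_j\otimes a_j=0$ if and only if the $v_j$ are all equal. Suppose that
\[
v\otimes a_0+\sum_{j=1}^{\ell}\lambda_j\,a_{\alpha(j)}\otimes a_j=0,
\]
where $v\in A$ and $\lambda_j\in\F_p$. Then $v=\lambda_ja_{\alpha(j)}$ for $1\le j\le\ell$. Since $\alpha$ is not constant on $\{1,\dots,\ell\}$, it follows that $v=0$ and that every $\lambda_j$ is zero. Thus the vectors $a_{\alpha(j)}\otimes a_j$ with $j\ge1$ are linearly independent modulo $P$, which proves the first assertion.

Let $P_0$ be the kernel of the linear functional on $P$ that sends $a_0\otimes a_0$ to $-\ell$ and $a_i\otimes a_0$ to $1$ for $i\ge1$. Then $P=P_0\oplus X_i$ for all $i$, and hence $P_0\cap F_\alpha=0$ for all admissible $\alpha$. Choose a subspace $C\ge P_0$ that is maximal subject to meeting all of these $F_\alpha$ trivially. The subspaces $C\oplus F_\alpha$ have a common dimension, and there are fewer than $p$ of them. If they were proper, they could not cover $V$, and we could enlarge $C$ by a vector outside their union. So $V=C\oplus F_\alpha$ for every admissible $\alpha$.

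Finally, $P\not\le C$, because $P$ meets the $F_\alpha$ nontrivially. Hence $C\cap P=P_0$, and $C+P=C\oplus X_i$ for all $i$.
\end{proof}

\begin{theorem}\label{thm:basic}
The basic primitive group $G_{\ell,p}$, of degree $n=p^{\ell^2}$, has each of the integers
\[
p^{\ell^2-\ell}-t\,(p^\ell-p^{\ell-1}),\qquad 0\le t\le p^{\ell^2-2\ell},
\]
as a nonsynchronising rank. In particular, $|\NS(G_{\ell,p})|>n^{1-2/\ell}$. Hence, for every $\varepsilon>0$, there are infinitely many basic primitive groups with more than $n^{1-\varepsilon}$ nonsynchronising ranks, where $n$ is the degree.
\end{theorem}

\begin{proof}
Take $C$ from Lemma \ref{lem:complement}, and put $W=C+P$. Then $\dim C=\ell^2-\ell-1$ and $\dim W=\ell^2-\ell$. By a \emph{line} we mean a coset $z+X_i$ with $z\in W$ and $i\in I$. Every line lies in a single coset of $P$, and it meets $C$ in exactly one point, because $W=C\oplus X_i$. For admissible $\alpha$, we have $F_\alpha+W=V$, so $F_\alpha\cap W$ is one-dimensional and equals $X_{\alpha(0)}$. Therefore every member of $\mathcal F$ meets $W$ in a line.

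We first define a map from $V$ onto $W$. Let $T=\langle a_j\otimes a_j:1\le j\le\ell\rangle$. For $i\in I$, let $\beta_i\colon I\to I$ send $0$ to $i$ and fix the other points. It takes no value more than twice, so it is admissible, and $F_{\beta_i}=T+X_i$. By Lemma \ref{lem:complement}, we have $\dim T=\ell$ and $T\cap P=0$. So $T$ has a complement in $V$ that contains $P$, and this complement has the same dimension as $W$. Hence there is a linear surjection $\varphi\colon V\to W$ that has kernel $T$ and fixes $P$ pointwise. Now $\varphi^{-1}(X_i)=T+X_i=F_{\beta_i}$, and so the preimage under $\varphi$ of every line belongs to $\mathcal F$.

Next, let $\pi\colon W\to C$ be the projection with kernel $X_0$. It maps each coset of $P$ in $W$ onto a subset of that coset of size $p^{\ell-1}$. There are $p^{\ell^2-2\ell}$ such cosets. Let $Y$ be the union of any $t$ of them, and define $h\colon W\to W$ by
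\[
h(z)=\begin{cases}\pi(z)&\text{if }z\in Y,\\ z&\text{otherwise.}\end{cases}
\]
A line outside $Y$ is its own preimage under $h$. A line inside $Y$ meets $C$ in a single point $c$, and its preimage under $h$ is the line $c+X_0$. So the preimage under $h$ of every line is a line.

Finally, regard $f=h\circ\varphi$ as a map from $V$ to $V$. For $F\in\mathcal F$, we have
\[
f^{-1}(F)=\varphi^{-1}\bigl(h^{-1}(F\cap W)\bigr)\in\mathcal F.
\]
All members of $\mathcal F$ have size $p^{\ell+1}<n$. By Lemma \ref{lem:family} and Proposition \ref{prop:criterion}, the group $G_{\ell,p}$ does not synchronise $f$. The rank of $f$ is $|W|-t(p^\ell-p^{\ell-1})$, as required. For the last assertion, choose a prime $\ell\ge\max\{5,2/\varepsilon\}$ and let $p$ vary.
\end{proof}

Theorem \ref{thm:basic} determines the exponent for basic groups, but it falls short of the linear growth in Theorem \ref{thm:primitive}. Also, all of our groups are affine.

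\begin{problem}
Is $|\NS(G)|=o(n)$ for basic primitive groups of degree $n$? How large can $|\NS(G)|$ be when $G$ is primitive and almost simple?
\end{problem}

Every map obtained in Theorems \ref{thm:primitive} and \ref{thm:basic} has rank at most $n/3$. So our results do not decide the following known question (see \cite{ABCRS,ACS}).

\begin{problem}
Does a primitive group of degree $n$ synchronise every map of rank $r$ with $n/2<r<n$?
\end{problem}

\end{document}
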